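\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Higher order Tracy-Widom distributions: complete large gap asymptotics and uniqueness of the Painlev\'e transcendents}
\author{Claude}
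\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Fredholm determinants attached to critical edge points of unitary random matrix ensembles. For edges of every order and for all values of the deformation parameters, we obtain their large gap expansion to all orders, including the constant, with a uniform error bound. The constant is given by the Tracy-Widom constant and a tau function of the Painlev\'e I hierarchy. We also show that the equations of the Painlev\'e I and II hierarchies which describe these determinants each have exactly one real solution with finitely many real poles. For the Painlev\'e II hierarchy this proves, in a stronger form, a conjecture of Claeys, Its and Krasovsky.
\end{abstract}

\section{Introduction}

At a regular endpoint of the spectrum of a unitary random matrix ensemble, the limiting eigenvalue density vanishes like a square root. The largest eigenvalue then follows the Tracy-Widom law $F_{\rm TW}$, the Fredholm determinant of the Airy kernel \cite{TW}. Its left tail is
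\begin{equation}\label{TWtail}
\ln F_{\rm TW}(s)=\frac{s^3}{12}-\frac18\ln|s|+\chi+o(1),\quad s\to-\infty,\qquad \chi=\frac{\ln 2}{24}+\ze'(-1),
\end{equation}
where $\ze'(-1)$ refers to the Riemann zeta function. The value of $\chi$ was established in \cite{DIK,BBD}.

At a critical endpoint the density vanishes with an exponent $2k+\frac12$, $k\ge1$. The Airy kernel is then replaced by a kernel $K^{(k)}$ depending on real parameters $t=(t_0,\dots,t_{2k-1})$; see \cite{CV2} for $k=1$ and \cite{DDL} for general $k$. To define it, put $n=2k+1$ and
\[
\theta(\ze)=\frac{2}{4k+3}\ze^{\frac{4k+3}{2}}-2\sum_{j=0}^{2k-1}\frac{(-1)^jt_j}{2j+1}\ze^{j+\frac12},\qquad N=\frac1{\sqrt2}\mat11{-1}1e^{-\frac{\pi i}4\sigma_3},
\]
with principal branches and Pauli matrices $\sigma_j$, and consider the following Riemann-Hilbert (RH) problem.

\subsubsection*{RH problem for $\Phi$}
\begin{itemize}
\item[(a)] $\Phi$ is analytic off $\R$ and the two rays $\arg\ze=\pm(\pi-\frac{\pi}{2n+1})$, and bounded near $0$. All contours are oriented from left to right.
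\item[(b)] $\Phi_-^{-1}\Phi_+$ equals $\mat1101$ on $\R^+$, $\mat01{-1}0$ on $\R^-$, and $\mat1011$ on the two rays.
\item[(c)] $\Phi(\ze)=\big(I+\Phi^{(1)}\ze^{-1}+O(\ze^{-2})\big)\ze^{-\sigma_3/4}Ne^{-\theta(\ze)\sigma_3}$ as $\ze\to\infty$.
\end{itemize}
This problem is solvable for all real $t$ \cite{CV1,C}. Condition (c) fixes the constant lower triangular factor that is left free in \cite{CIK}. The first column of $\Phi$ near $\R^+$ extends to an entire function $(\Phi_1,\Phi_2)^T$, and
\[
K^{(k)}(y_1,y_2)=\frac{\Phi_1(y_1)\Phi_2(y_2)-\Phi_1(y_2)\Phi_2(y_1)}{-2\pi i(y_1-y_2)},\qquad D(s;t)=\det(I-K_s),
\]
where $K_s$ is the operator with kernel $K^{(k)}$ on $L^2(s,\infty)$.

Claeys, Its and Krasovsky \cite{CIK} expanded $\partial_s\ln D$ as $s\to-\infty$ up to an error $O(|s|^{-2k-5/2})$, and expressed it through a special solution of the Painlev\'e II hierarchy. They left open the constant in the asymptotics of $\ln D$, and they conjectured that the special solution is characterized by its reality and its behavior at $\pm\infty$.

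Dai, Long, Xu, Yao and Zhang \cite{DLXYZ} found the constant when $t_1=\dots=t_{2k-1}=0$. Their error term is $O(|s|^{-\epsilon_0})$ with $\epsilon_0\le\frac16$, uniformly in a large range of $t_0$. They also treated $k=1$ with arbitrary $t_1$, with error $o(1)$, and indicated that their analysis should extend to general $t$.

\subsection{Statement of results}

It is convenient to encode $t$ in the polynomial
\[
P(y)=c_ky^n-\sum_{j=0}^{2k-1}(-1)^jt_j\frac{\Gamma(j+\frac12)}{\Gamma(\frac32)\,j!}\,y^j,\qquad c_k=\frac{\Gamma(n+\frac12)}{\Gamma(\frac32)\,n!},
\]
for which $\theta(\ze)=\frac12\int_0^\ze P(y)(\ze-y)^{-1/2}dy$. We write
\[
\xi=P(0)=-2t_0,\qquad \hat t=(t_1,\dots,t_{2k-1}),\qquad p_j=P^{(j)}(s),\qquad b_j=\frac{\Gamma(\frac32)}{\Gamma(j+\frac32)}\,p_j .
\]
A prime on $P$ or $\Ai$ is the ordinary derivative. Otherwise it denotes $\partial=\partial/\partial\xi$, which at fixed $s,\hat t$ is also $\partial/\partial p_0$. The Lenard polynomials are given by $\cL_0=\frac12$, $\partial\cL_{j+1}[f]=(\partial^3+4f\partial+2f')\cL_j[f]$ and $\cL_{j+1}[0]=0$. Set
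\[
\cR_s[f]=\sum_{j=0}^n\frac{2\,j!}{(2j)!}\,p_j\,\cL_j[f]=p_0+p_1f+\cdots .
\]

\subsubsection{Large gap asymptotics}

Let $h=\Phi^{(1)}_{12}$. Then $u=-2h'$ is a real solution, without real poles, of the equation
\begin{equation}\label{PI}
\cR_0[u]=0
\end{equation}
of order $4k$ in the Painlev\'e I hierarchy \cite{CV1,C}, and $h$ is its Hamiltonian. For fixed $\hat t$ and large $|\xi|$, the polynomial $P$ has a single real zero $a=a(\xi)$, and we put
\[
\Omega(\xi)=\frac14\int_0^aP(y)^2dy-\frac1{24}\ln P'(a).
\]

\begin{proposition}\label{prop:Z}
For all real $t$ the limit
\[
\ln Z(t)=\lim_{\eta\to+\infty}\Big(\Omega(\eta)+\int_\xi^\eta h\,d\xi\Big)
\]
exists. For fixed $\hat t$, we have $\ln Z=\Omega(\xi)+O(|\xi|^{-2-1/n})$ both as $\xi\to+\infty$ and as $\xi\to-\infty$.
\end{proposition}

Thus $(\ln Z)''=u/2$, so $Z$ is a tau function of \eqref{PI}. The statement at $-\infty$ evaluates the total integral of $h$ for all $k$ and $\hat t$; compare \cite{DLXYZ} for $\hat t=0$.

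The correction terms of our expansion come from the equation
\begin{equation}\label{string}
4v\cR^2+2\cR\cR''-(\cR')^2=0,\qquad \cR=\cR_s[v].
\end{equation}
Write it as $v=(\cR'/2\cR)^2-\cR''/2\cR$. A change of $v$ at order $p_0^{-j}$ affects the right side only at order $p_0^{-j-3}$. Iteration therefore produces a unique formal solution $v=O(p_0^{-2})$ in powers of $1/p_0$. By homogeneity it has the form
\[
v=\frac1{4p_0^2}+2\sum_{m\ge1}F_m'',
\]
where $F_m$ is a homogeneous polynomial of weight $m$ in the quantities $p_j/p_0^{2j+1}$, the $j$-th of which has weight $j$. For instance,
\[
F_1=-\frac{3p_1}{64p_0^3},\qquad F_2=\frac{63p_1^2}{256p_0^6}-\frac{15p_2}{256p_0^5}.
\]
Equation \eqref{string} is the string equation of Dalley, Johnson and Morris \cite{DJM}. See \cite{AA} for its connection with $D$, and \cite{BR} for its connection with the Br\'ezin-Gross-Witten tau function.

\begin{theorem}\label{thm:gap}
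Let $k\ge1$, $M\ge0$ and $0<\kappa\le\frac12$. There are $C,\ep_0>0$, depending only on $k,M,\kappa$, with the following property. Suppose that $s$ and $t$ are real, that $P(s)\neq0$, that
\begin{equation}\label{adm}
\sum_{j=0}^n(-1)^{j+1}\big(j+\tfrac12\big)b_jr^j\ \ge\ \kappa\sum_{j=0}^n|b_j|r^j\qquad\text{for all }r>0,
\end{equation}
and that $\ep:=\max_{1\le j\le n}|p_j/p_0^{2j+1}|^{1/j}\le\ep_0$. Then
\begin{equation}\label{main}
\ln D(s;t)=\frac14\int_0^sP(y)^2dy-\frac18\ln|P(s)|+\chi-\ln Z(t)+\sum_{m=1}^MF_m+\mathcal E,\qquad |\mathcal E|\le C\ep^{M+1}.
\end{equation}
\end{theorem}

For bounded $t$ and large negative $s$, the sign of $b_j$ is $(-1)^{j+1}$. Hence \eqref{adm} holds with $\kappa=\frac12$, and $\ep\asymp|s|^{-4k-3}$. This gives the following.

\begin{corollary}
For every $k\geq1$ and every $M$, formula \eqref{main} holds as $s\to-\infty$ with $\mathcal E=O(|s|^{-(4k+3)(M+1)})$, uniformly for $t$ in compact subsets of $\R^{2k}$. In particular, the constant of integration in \cite{CIK} is
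\[
\chi^{(k)}(t)=\frac{\ln2}{24}+\ze'(-1)-\frac18\ln c_k-\ln Z(t).
\]
\end{corollary}

\begin{example}
For $k=1$ we have $P(y)=\frac58y^3+t_1y-2t_0$. At $t=0$,
\[
\ln D=-\frac{25|s|^7}{1792}-\frac38\ln|s|+\chi+\frac18\ln\frac85-\ln Z(0)+\frac{9}{25|s|^7}+\frac{7632}{625|s|^{14}}+O(|s|^{-21}).
\]
\end{example}

\begin{remark}
The left side of \eqref{adm}, divided by $\sqrt r$, equals
\begin{equation}\label{dens}
-\frac{P(s)}{2\sqrt r}+\frac12\int_0^r\frac{P'(s-y)}{\sqrt{r-y}}\,dy .
\end{equation}
This is $\pi$ times the one-cut equilibrium density at distance $r$ from a wall placed at $s$. So \eqref{adm} only asks that this density be uniformly positive, and $t$ may be arbitrarily large. The range covered by \cite[Theorem 1.1]{DLXYZ} is included. The smallness of $\ep$ is essential, since the whole function $F_{\rm TW}$ appears when $\ep\asymp1$ (Lemma \ref{lem:TW}). We do not treat multi-cut regimes, and we do not claim an elementary formula for the number $Z(0)$.
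\end{remark}

\subsubsection{Uniqueness of the Painlev\'e transcendents}

The $n$-th equation of the Painlev\'e II hierarchy, with parameter $\alpha=\frac12$, is
\begin{equation}\label{PII}
\Big(\frac d{dx}+2q\Big)\sum_{l=1}^n\tau_l\,\cL_l[q_x-q^2]=xq-\frac12,\qquad \tau_n=1,
\end{equation}
where the $\cL_l$ are formed with $x$-derivatives. For odd $n$ and real $\tau_l$, \cite[Theorem 1.8]{CIK} provides a real solution without real poles such that
\[
q(x)\sim\frac1{2x}\quad(x\to+\infty),\qquad q(x)\sim\Big(\frac{n!^2}{(2n)!}|x|\Big)^{1/2n}\quad(x\to-\infty).
\]
It is conjectured in \cite[Remark 1.9]{CIK} that no other real solution has these asymptotics. For $n=1$ this goes back to Hastings and McLeod \cite{HM}. We show that the asymptotic conditions are not needed. By a \emph{real solution} we mean one that is meromorphic near $\R$ and real on $\R$.

\begin{theorem}\label{thm:II}
For odd $n$ and real $\tau_1,\dots,\tau_{n-1}$, equation \eqref{PII} has exactly one real solution with at most finitely many real poles.
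\end{theorem}

\begin{theorem}\label{thm:I}
For $k\ge1$ and real $t_1,\dots,t_{2k-1}$, equation \eqref{PI} has exactly one real solution with at most finitely many real poles.
\end{theorem}

In both theorems existence is known, and the solution in fact has no real poles. For $k=1$, Theorem \ref{thm:I} gives the uniqueness part of a conjecture of Dubrovin \cite{Du}. The case $k=1$, $t_1=0$ was treated by Kapaev \cite{K}; see also \cite{Mo} and the account in \cite{GKK}. We know of no earlier proof for general parameters without boundary conditions.

\subsubsection{Painlev\'e expression for the Fredholm determinants}

In \cite[Theorem 1.12]{CIK} the function $q$ is specified by its Stokes multipliers. By Theorem \ref{thm:II} that result can be stated in terms of the differential equation alone.

\begin{corollary}
Let $\nu=2^{\frac{4k+1}{4k+3}}$ and $\tau_j=(2j+1)2^{\frac{4(k-j)+1}{4k+3}}b_j$ for $1\le j\le2k$. Let $q$ be any real solution of \eqref{PII} with at most finitely many real poles. Then
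\[
\partial_s\ln D=\nu^{-2}\exp\Big\{-2\int_2^\infty\Big(q(y)-\frac1{2y}\Big)dy\Big\}\int_{-\infty}^{-\nu P(s)}\exp\Big\{2\int_2^xq(y)dy\Big\}dx .
\]
\end{corollary}

\subsubsection*{Outline}
Section \ref{sec:RH} collects differential identities. In Section \ref{sec:gap} we prove \eqref{main} up to a function of $\hat t$, following the Bessel analysis of \cite{CIK} but keeping all estimates uniform. In Section \ref{sec:const} we determine that function. The idea of sending $t_0$ to infinity, where $F_{\rm TW}$ reappears, is taken from \cite{DLXYZ}. Because our error bound is uniform, we can do without their Painlev\'e II parametrix. Sections \ref{sec:II} and \ref{sec:I} prove the uniqueness theorems by reading off the Stokes data from Weyl solutions.

\section{Fredholm determinant in terms of a RH solution}\label{sec:RH}

Let $X$ solve the RH problem obtained from that for $\Phi$ by deleting $\R^+$, translating the other three rays by $s$, and allowing logarithmic growth at $s$. We write $X^{(1)}$ for its coefficient in (c). We use the following facts from \cite[Sections 2, 4.4 and 5]{CIK}, valid for all real $s,t$.

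The solution $X$ exists and depends smoothly on the parameters, and $D>0$. Up to constant triangular factors between the old and the new rays, $X=Y\Phi$, where $Y=I+Y^{(1)}/\ze+O(\ze^{-2})$ and
\[
Y^{(1)}_{12}=\frac1{2\pi i}\int_s^\infty\Phi_1\,(I-K_s)^{-1}\Phi_1\,dy .
\]
Near $s$, in the sector containing $(s,\infty)$,
\begin{equation}\label{local}
X(\ze)=E(\ze)\mat1{\frac1{2\pi i}\ln(\ze-s)}01,\qquad E\text{ analytic},\quad\det E=1,
\end{equation}
and
\begin{equation}\label{ds}
\partial_s\ln D=\frac1{2\pi i}\det\big(Xe_1,\partial_\ze Xe_1\big)\Big|_{\ze=s},\qquad e_1=(1,0)^T.
\end{equation}

We also need the following function and its relation to $\theta$:
\begin{gather}
g_s(\ze)=\frac12\int_s^\ze\frac{P(y)\,dy}{(\ze-y)^{1/2}}=\sum_{j=0}^nb_j(\ze-s)^{j+\frac12},\label{g}\\
\theta(\ze)-g_s(\ze)=\gamma_s\ze^{-1/2}+O(\ze^{-3/2}),\qquad\gamma_s=\frac12\int_0^sP(y)dy.\label{gamma}
\end{gather}

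\begin{lemma}\label{lem:id}
We have $(\ln D)'=h-X^{(1)}_{12}$, and $v=-2(X^{(1)}_{12})'-s$ solves \eqref{string}.
\end{lemma}

\begin{proof}
The jumps of $\Phi$ do not depend on $\xi$, and $\theta'=\ze^{1/2}$. Since $N\sigma_3N^{-1}=-\sigma_1$, Liouville's theorem gives $\Phi'\Phi^{-1}=\mat h1{\ze+*}{-h}$, where $*$ is independent of $\ze$. So $\Phi_2=\Phi_1'-h\Phi_1$, and $\Phi_1''/\Phi_1-\ze$ is independent of $\ze$. By (c),
\[
\Phi_1={\rm const}\cdot\ze^{-1/4}e^{-\theta}\big(1-h\ze^{-1/2}+\cdots\big),
\]
and hence $\Phi_1''=(\ze-u)\Phi_1$. It follows that $\partial K^{(k)}(y_1,y_2)=\frac1{2\pi i}\Phi_1(y_1)\Phi_1(y_2)$. Therefore $(\ln D)'=-Y^{(1)}_{12}=h-X^{(1)}_{12}$.

The same argument, with \eqref{local}, shows that the entries $\psi_1,\psi_2$ of the first row of $X$ satisfy $\psi''=(z-v)\psi$, where $z=\ze-s$, and have Wronskian $1$. Hence $G=2z^{1/2}\psi_1\psi_2=1+O(1/z)$ satisfies
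\begin{equation}\label{GD}
(z-v)G^2-\tfrac12GG''+\tfrac14(G')^2=z .
\end{equation}
This determines its expansion at infinity: $G\sim G[v]:=2\sum_{j\ge0}\cL_j[v](4z)^{-j}$ \cite{GD}.

The function $w=(X_\ze X^{-1})_{12}=\psi_1\psi_2\,\partial_\ze\ln(\psi_2/\psi_1)$ is rational, with its only finite pole at $s$. At infinity $w=z^{-1/2}G\,\partial_\ze g_s+O(z^{-2})$, so its residue is
\[
\sum_j2\big(j+\tfrac12\big)4^{-j}b_j\,\cL_j[v]=\tfrac12\cR_s[v].
\]
By \eqref{local}, this residue is also $\frac1{2\pi i}\psi_1(s)^2$. Thus $\cR_s[v]$ is a constant times the square of a solution of $\psi''=-v\psi$, which gives \eqref{string}.
\end{proof}

\section{Large gap asymptotics}\label{sec:gap}

In this section we assume \eqref{adm} and $p_0\ne0$, so that $p_0<0$. Constants depend only on $k$, $\kappa$ and the order of the expansion. Of the function $Z$ we use only that $(\ln Z)'=-h$.

\subsection{Normalized RH problem}\label{sec:norm}

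Choose $\delta=\delta(k,\kappa)>0$ small. By \eqref{adm} and $\sin x=x+O(x^3)$,
\begin{equation}\label{lens}
\Re g_s\big(s+re^{\pm i(\pi-\delta)}\big)=\sum_j(-1)^jb_jr^{j+\frac12}\sin\big((j+\tfrac12)\delta\big)\le-\frac{\kappa\delta}2\sum_j|b_j|r^{j+\frac12}.
\end{equation}
We move the two non-real rays of $X$ to $\arg(\ze-s)=\pm(\pi-\delta)$ by analytic continuation. This preserves (c), because $e^{2\theta}$ decays exponentially in the sectors swept out. For a scale $\ell>0$, put $\ze=s+\ell z$ and
\begin{equation}\label{S}
S(z)=\ell^{\sigma_3/4}\mat10{-\gamma_s}1X(\ze)\,e^{g_s(\ze)\sigma_3}.
\end{equation}
Then $S$ has the jump $\mat01{-1}0$ on $\R^-$ and the jump $\mat10{e^{2g_s}}1$ on the two rays. Using \eqref{gamma} and $Ne^{-\eta\sigma_3}N^{-1}=e^{\eta\sigma_1}$, we find at infinity
\begin{equation}\label{S1}
S(z)=\big(I+S^{(1)}z^{-1}+O(z^{-2})\big)z^{-\sigma_3/4}N,\qquad \ell^{1/2}S^{(1)}_{12}=X^{(1)}_{12}+\gamma_s .
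\end{equation}
We take $\ell=\min_{j\ge1}|p_0/p_j|^{1/j}$ and $\Lambda=|p_0|\ell^{1/2}=\ep^{-1/2}$. Then
\[
g_s=-\Lambda z^{1/2}H(z),\qquad H(z)=1+\sum_{j=1}^n\beta_jz^j,\qquad\beta_j=\ell^j\,\frac{b_j}{b_0},\qquad|\beta_j|\le\frac23 .
\]
By \eqref{lens}, $|e^{2g_s}|\le e^{-\kappa\delta\Lambda|z|^{1/2}}$ on the rays.

\subsection{Parametrices}

The outside parametrix is $z^{-\sigma_3/4}N$. Near $0$ we use the Bessel model solution $J(\lambda)$ of \cite[Section 3.4.1]{CIK}. It has the same jumps as $X$ with $s=0$, and a logarithmic singularity at $0$. In the sector containing $\R^+$,
\begin{equation}\label{J0}
J(\lambda)e_1=e^{-\pi i/4}\sqrt\pi\,\big(I_0(\sqrt\lambda),-\sqrt\lambda\,I_1(\sqrt\lambda)\big)^T .
\end{equation}
Moreover $J(\lambda)=\lambda^{-\sigma_3/4}B(\sqrt\lambda)Ne^{\sqrt\lambda\,\sigma_3}$, where
\[
B(\mu)\sim I+\sum_{l\ge1}B_l\mu^{-l},\qquad B_1=\frac18\mat0{-1}30 .
\]
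The matrix $B_l$ is diagonal for even $l$ and off-diagonal for odd $l$. These asymptotics remain valid in wider sectors, so the rays of $J$ may be moved.

Let $U$ be a fixed disk around $0$ in which $|H-1|<\delta/10$. The local parametrix in $U$ is
\[
S^{(0)}(z)=(\Lambda H)^{\sigma_3/2}J(\Lambda^2zH^2)\,e^{g_s\sigma_3}=z^{-\sigma_3/4}B(\Lambda z^{1/2}H)N .
\]

\subsection{Final transformation}\label{sec:final}

Let $R=S(S^{(0)})^{-1}$ in $U$ and $R=SN^{-1}z^{\sigma_3/4}$ outside $U$. Then $R$ is analytic in $U$, has no jump on $\R^-$, and $R=I+S^{(1)}/z+O(z^{-2})$ at infinity. On the rays outside $U$ its jump is $I+O(e^{-c\Lambda|z|^{1/2}})$. On $\partial U$, oriented clockwise, its jump has the uniform expansion
\[
I+\sum_{l\ge1}V_l\Lambda^{-l},\qquad V_l=(z^{1/2}H)^{-l}\,z^{-\sigma_3/4}B_lz^{\sigma_3/4},
\]
with $V_l$ meromorphic in $U$.

By the small norm theory \cite{DKMVZ}, for $\ep\le\ep_0$ we have $R\sim I+\sum_lR_l\Lambda^{-l}$ uniformly in $z$, with a corresponding expansion for $S^{(1)}$. The coefficients are found recursively from $R_0=I$. Outside $U$, $R_l$ is the principal part at $0$ of $\sum_{i=1}^lR_{l-i,-}V_i$. Inside $U$, it is that principal part minus the sum itself.

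Give $\beta_j$ the weight $j$ and $z$ the weight $-1$. By induction, $R_l$ is diagonal for even $l$ and off-diagonal for odd $l$, and its Laurent coefficients are polynomials in $\beta$. Its diagonal, $12$ and $21$ entries are homogeneous of weights $\frac l2$, $\frac{l+1}2$ and $\frac{l-1}2$. Since $V_{1,12}=-1/(8zH)$, we obtain
\begin{equation}\label{Sexp}
-\ell^{1/2}S^{(1)}_{12}=\frac1{|p_0|}\Big(\frac18+\sum_{m=1}^M\pi_m(\beta)\Lambda^{-2m}+O(\ep^{M+1})\Big),
\end{equation}
where $\pi_m$ is a polynomial of weight $m$. Note that $\beta_j\Lambda^{-2j}=b_j/p_0^{2j+1}$. Hence $\pi_m(\beta)\Lambda^{-2m}/|p_0|=\widetilde F_m'$, where $\widetilde F_m$ is a polynomial of weight $m$ in the $p_j/p_0^{2j+1}$.

The expansion \eqref{Sexp} may be differentiated any number of times with the operator $p_0\partial$. Indeed, hold $\ell$ and the contour fixed. This operator sends $g_s$ to $-\Lambda z^{1/2}$, and the expansion of $B$ can be differentiated termwise. So the derivatives of the jump matrices obey estimates of the same form, and the Neumann series for $R$ can be differentiated termwise.

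\subsection{The expansion up to a constant}

Set
\[
W(s;t)=\ln D+\ln Z-\frac14\int_0^sP(y)^2dy+\frac18\ln|P(s)| .
\]

\begin{lemma}\label{lem:W}
There is a function $W_\infty(\hat t)$ such that, under the hypotheses of Theorem \ref{thm:gap},
\[
W=W_\infty(\hat t)+\sum_{m=1}^MF_m+O(\ep^{M+1}).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:id}, \eqref{S1} and \eqref{Sexp} give
\begin{equation}\label{dW}
W'=-\ell^{1/2}S^{(1)}_{12}+\frac1{8p_0}=\sum_{m=1}^M\widetilde F_m'+O\big(\ep^{M+1}/|p_0|\big).
\end{equation}
When $\xi$ decreases, \eqref{adm} is preserved because $\kappa\le\frac12$, and $\ep p_0^2$ does not increase. We may therefore integrate \eqref{dW} from $-\infty$. This yields the assertion with $\widetilde F_m$ in place of $F_m$, and with $W_\infty=\lim_{\xi\to-\infty}W$, which so far may depend on $s$.

Now let $s$ range over a compact interval, fix $\hat t$, and let $\xi\to-\infty$. The terms $j=0$ and $j=n$ dominate in \eqref{adm}, so it eventually holds with $\kappa=\frac14$. Also $\ep\to0$ and $\ell\to\infty$. Near $s$, the column $Xe_1$ equals a constant matrix of determinant one times $R(z)(\Lambda H)^{\sigma_3/2}J(\Lambda^2zH^2)e_1$. From \eqref{ds} and \eqref{J0},
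\[
\partial_s\ln D=\frac1\ell\Big(\frac{\Lambda^2}4-\frac\Lambda2(R^{-1}R_z)_{21}(0)\Big)=\frac{P(s)^2}4+O(1/\ell).
\]
Hence $\partial_sW\to0$ uniformly on the interval, and $W_\infty$ does not depend on $s$.

In the same limit, $v=\frac1{4p_0^2}+2W''$ has the differentiable asymptotic expansion $\frac1{4p_0^2}+2\sum_m\widetilde F_m''$. By Lemma \ref{lem:id} this series is a formal solution of \eqref{string}, so it coincides with $\frac1{4p_0^2}+2\sum_mF_m''$. As $s$ and $\hat t$ vary, $(p_1,\dots,p_n)$ runs through the hyperplane $p_n=n!c_k$. By homogeneity, $\widetilde F_m=F_m$.
\end{proof}

\section{The constant problem}\label{sec:const}

Throughout this section $\hat t$ is fixed and $\xi\to\pm\infty$, so that $|a|\asymp|\xi|^{1/n}$.

\subsection{Asymptotics for $\Phi$}

For $j\ge1$, the numbers $|a|^{j-n}b_j$, computed at $s=a$, converge to the $b_j$ of the polynomial $c_k(y^n\pm1)$ at its real zero. This limiting polynomial is increasing. So for it, \eqref{dens} is positive for all $r>0$, and \eqref{g} is positive to the right of the zero. Its coefficients $b_1$ and $b_n$ are positive. Consequently both inequalities hold with a uniform margin, and they survive small changes of $b_1,\dots,b_n$. Adding a term with $b_0\le0$ preserves \eqref{adm}. We conclude that there are $\kappa,c,\delta>0$ such that for large $|\xi|$:
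\begin{itemize}
\item[(i)] \eqref{adm} holds whenever $s\le a$ and $a-s=o(|a|)$;
\item[(ii)] $\Re g_a(\ze)\ge cP'(a)|\ze-a|^{3/2}$ for $|\arg(\ze-a)|\le\delta$.
\end{itemize}

Translate the contour of $\Phi$ to the point $a$, using
\[
\mat1101=\mat1011\mat01{-1}0\mat1011,
\]
and turn the rays as in Section \ref{sec:norm}. Define $S$ by \eqref{S} with $\Phi$ in place of $X$, with $s=a$ and with $\ell=|a|$. Then \eqref{S1} holds with $h$ in place of $X^{(1)}_{12}$. There is now an additional jump $\mat1{e^{-2g_a}}01$ on $\R^+$. We have
\[
g_a=\tfrac23\Lambda z^{3/2}H(z),\qquad\Lambda=P'(a)\ell^{3/2}\asymp|a|^{n+\frac12},\qquad H(z)=1+\frac{2\ell P''(a)}{5P'(a)}z+\cdots,
\]
where $H$ is a polynomial with bounded coefficients. By (i), (ii) and \eqref{lens}, the jumps on the two rays and on $\R^+$ are $I+O(e^{-c\Lambda|z|^{3/2}})$.

Let $\Phi^{\Ai}$ be the solution of the problem for $\Phi$ with $k=0$. Its first column near $\R^+$ is $f^{\Ai}=\sqrt{2\pi}e^{-\pi i/4}(\Ai,\Ai')^T$. With $\mu=\frac23\lambda^{3/2}$,
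\[
\Phi^{\Ai}(\lambda)\sim\lambda^{-\sigma_3/4}\Big(I+\frac1{72\mu}\mat05{-7}0+\cdots\Big)Ne^{-\mu\sigma_3},
\]
and the coefficients are again alternately off-diagonal and diagonal. In a small fixed disk $U$ we take
\[
S^{(0)}=(\Lambda H)^{\sigma_3/6}\,\Phi^{\Ai}\big((\Lambda H)^{2/3}z\big)\,e^{g_a\sigma_3},
\]
and we define $R$ as in Section \ref{sec:final}. As there, $R=I+O(1/\Lambda)$ uniformly in $z$, and $R_2$ is diagonal. This time $V_{1,12}=5/(48z^2H)$. Taking its residue, we get
\[
-h=\gamma_a-\ell^{1/2}S^{(1)}_{12}=\frac12\int_0^aP(y)dy+\frac{P''(a)}{24P'(a)^2}+O(\ell^{1/2}\Lambda^{-3})=\Omega'(\xi)+O(|\xi|^{-3-1/n}),
\]
since $a'=-1/P'(a)$. Thus the limit defining $Z$ exists, and
\begin{equation}\label{Cpm}
\ln Z=\Omega(\xi)+C_\pm+O(|\xi|^{-2-1/n}),\qquad\xi\to\pm\infty,
\end{equation}
with $C_+=0$ and some $C_-=C_-(\hat t)$.

\subsection{Convergence to the Tracy-Widom distribution}

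Put $d=P'(a)^{-2/3}=\ell\Lambda^{-2/3}$.

\begin{lemma}\label{lem:TW}
For fixed $y_0\in\R$, we have $D(a+dy_0;t)\to F_{\rm TW}(y_0)$ as $\xi\to\pm\infty$.
\end{lemma}

\begin{proof}
Consider the entire function
\[
f(y)=\Lambda^{-\sigma_3/6}\ell^{\sigma_3/4}\mat10{-\gamma_a}1\binom{\Phi_1}{\Phi_2}(a+dy).
\]
The constant factor has determinant one, so
\[
d\cdot K^{(k)}(a+dy_1,a+dy_2)=\frac{\det(f(y_1),f(y_2))}{-2\pi i(y_1-y_2)}.
\]
For $z=\Lambda^{-2/3}y\in U$,
\[
f(y)=\Lambda^{-\sigma_3/6}R(z)\Lambda^{\sigma_3/6}H^{\sigma_3/6}f^{\Ai}(H^{2/3}y)=\big(I+O(\Lambda^{-2/3})\big)H^{\sigma_3/6}f^{\Ai}(H^{2/3}y).
\]
Hence $f\to f^{\Ai}$ locally uniformly in $\mathbb C$, and the rescaled kernel tends to the Airy kernel.

For $z\notin U$ with $|\arg z|\le\delta$, property (ii) gives $|f(y)|\le C\Lambda^{1/6}|z|^{1/4}e^{-c|y|^{3/2}}$, and here $|y|\ge c\Lambda^{2/3}$. Together with the formula in $U$, this shows that $|f(y)|\le Ce^{-\Re y}$ for $\Re y\ge y_0-1$, $|\Im y|\le1$, uniformly in $\xi$. By Cauchy's estimate, the rescaled kernel is bounded by $Ce^{-y_1-y_2}$ on $[y_0,\infty)^2$. Hadamard's inequality now allows us to pass to the limit in the Fredholm series.
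\end{proof}

\subsection{Proof of Theorem \ref{thm:gap} and Proposition \ref{prop:Z}}

Fix a large negative $y_0$ and let $s=a+dy_0$. Since $d/\ell\to0$, we have $d^{1/2}P(a+dy)\to y$ coefficientwise. Therefore $\ep\to|y_0|^{-3}$, and
\[
\frac14\int_a^sP(y)^2dy\to\frac{y_0^3}{12},\qquad\ln|P(s)|-\frac13\ln P'(a)\to\ln|y_0| .
\]
Insert these limits, \eqref{Cpm} and Lemma \ref{lem:TW} into the definition of $W$. The terms with $\ln P'(a)$ cancel, and
\[
\lim_{\xi\to\pm\infty}W=\ln F_{\rm TW}(y_0)-\frac{y_0^3}{12}+\frac18\ln|y_0|+C_\pm .
\]
By (i), Lemma \ref{lem:W} applies with a $\kappa$ that is independent of $y_0$. It shows that the left side is $W_\infty(\hat t)+O(|y_0|^{-3})$. Letting $y_0\to-\infty$ and using \eqref{TWtail}, we find $W_\infty(\hat t)=\chi+C_\pm$ for both signs. Since $C_+=0$, it follows that $W_\infty=\chi$ and $C_-=0$. This proves both results.\qed

\section{Uniqueness for the Painlev\'e II hierarchy}\label{sec:II}

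\subsection{Lax system}

We recall some standard facts; see \cite{FIKN,MM} and \cite[Sections 4.1, 4.2]{CIK}. Let $n$ be odd and let $q$ solve \eqref{PII}. Then the system
\begin{equation}\label{Lax}
\psi_x=\mat{-i\ze}qq{i\ze}\psi,\qquad\psi_\ze=A\psi,\qquad A=-i(w-w_2)\sigma_3+w_1\sigma_1+w_2\sigma_2,
\end{equation}
is compatible, where
\[
w=x-2\sum_{l=1}^n\tau_l\sum_{j=0}^l(-4\ze^2)^{l-j}\cL_j[q_x-q^2],\qquad w_1=\frac{w_x+2qw-1}{2\ze},\qquad w_2=-\frac{\partial_xw_1}{2\ze}.
\]
The matrix $A-\frac{1}{2\ze}\sigma_1$ is a polynomial in $\ze$ of degree $2n$.

Let $\Theta=x\ze+\sum_{l=1}^n\frac{(-1)^{l+1}\tau_l}{4l+2}(2\ze)^{2l+1}$ and $\cS_j=\{(j-1)\pi<(2n+1)\arg\ze<j\pi\}$. There are unique matrix solutions $\Psi_j$ of \eqref{Lax} such that $\Psi_j=(I+O(1/\ze))e^{-i\Theta\sigma_3}$ in the sector formed by $\cS_{j-1}$, $\cS_j$ and their common ray. They satisfy $\Psi_{j+1}=\Psi_jS_j$, where
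\[
S_j=\mat10{s_j}1\quad(j\text{ odd}),\qquad S_j=\mat1{s_j}01\quad(j\text{ even}).
\]
The Stokes multipliers $s_j$ do not depend on $x$, also when $x$ is continued around poles of $q$, and $s_{j+2n+1}=s_j$.

If $q$ and $x$ are real, then $A(\ze)=\sigma_1\overline{A(\bar\ze)}\sigma_1$, and so $\Psi_{2-j}(\ze)=\sigma_1\overline{\Psi_j(\bar\ze)}\sigma_1$. Hence
\begin{equation}\label{real}
s_{2n+1}=-\bar s_1,\qquad\Psi_1(\ze)\in SU(1,1)\quad\text{for }\ze>0 .
\end{equation}

\subsection{Weyl solutions}

The next lemma needs no bound on the growth of $q$. The Phragm\'en-Lindel\"of step is in the spirit of Bennewitz's proof of the local Borg-Marchenko theorem \cite{Be}.

\begin{lemma}\label{lem:weyl}
If $q$ is real and has no poles on $[x_0,\infty)$, then at $x=x_0$ the equation $\psi_\ze=A\psi$ has a nonzero solution $\psi^+$ with $|\psi^+_1|\le|\psi^+_2|$ for all $\Im\ze>0$. If $q$ is real and has no poles on $(-\infty,x_0]$, it has a nonzero solution $\psi^-$ with $|\psi^-_2|\le|\psi^-_1|$ for all $\Im\ze>0$.
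\end{lemma}

\begin{proof}
Solutions of the $x$-equation satisfy
\[
\partial_x\big(|\psi_1|^2-|\psi_2|^2\big)=2\Im\ze\,\big(|\psi_1|^2+|\psi_2|^2\big).
\]
So for $\Im\ze>0$, the solution with $\psi(x_1)=(0,1)^T$ has $|\psi_1/\psi_2|<1$ on $[x_0,x_1]$. Let $x_1\to\infty$ along a subsequence. By the theorems of Montel and Arzel\`a-Ascoli we obtain a function $r(x,\ze)$, analytic for $\Im\ze>0$, with $|r|\le1$ and $r_x=-2i\ze r+q(1-r^2)$ on $[x_0,\infty)$. Then
\[
\psi=\binom r1\psi_2,\qquad\psi_2=\exp\int_{x_0}^x(i\ze+qr)\,dx,
\]
solves the $x$-equation. By compatibility, so does $\psi_\ze-A\psi$. Therefore
\[
\det(\psi_\ze-A\psi,\psi)=\psi_2^2\,\Delta,\qquad\Delta=r_\ze-A_{12}-2A_{11}r+A_{21}r^2,
\]
is independent of $x$.

Cauchy's estimate for $r_\ze$ gives $|\Delta(x,\ze)|\le C(x)|\ze|^{2n}$ for $\Im\ze\ge1$. Moreover $|\psi_2|\le C(x)e^{-(x-x_0)\Im\ze}$. Hence, for every $L>0$, the function $\ze^{-2n}e^{-iL\ze}\Delta(x_0,\ze)$ is bounded in the half-plane $\Im\ze\ge1$. By the Phragm\'en-Lindel\"of theorem it is bounded by its supremum on the line $\Im\ze=1$. That is,
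\[
|\Delta(x_0,\ze)|\le C(x_0)|\ze|^{2n}e^{-L(\Im\ze-1)},
\]
with a constant that is independent of $L$. Letting $L\to\infty$ gives $\Delta(x_0,\cdot)\equiv0$. So a scalar multiple of $(r,1)^T$ solves the $\ze$-equation. The second statement is proved in the same way, with the direction of $x$ reversed and the two components exchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:II}}

Let $q$ be a real solution with finitely many real poles. Lemma \ref{lem:weyl} provides $\psi^+$ at a large positive $x$, and $\psi^-$ at a large negative $x$. The sectors $\cS_1,\dots,\cS_{2n+1}$ fill the upper half-plane.

For odd $j$, the function $e^{-i\Theta}$ grows in $\cS_j$. Every solution that is not proportional to $\Psi_je_2$ thus has $\psi_2/\psi_1\to0$ there. So $\psi^+$ is proportional to $\Psi_je_2$ for $j=1,3,\dots,2n+1$. Since $\Psi_{j+2}e_2=\Psi_jS_j(s_{j+1},1)^T$, this forces $s_2=s_4=\dots=s_{2n}=0$. Likewise $\psi^-$ is proportional to $\Psi_je_1$ for $j=2,4,\dots,2n$, which forces $s_3=s_5=\dots=s_{2n-1}=0$.

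In particular, $\psi^-$ is proportional to $\Psi_2e_1=\Psi_1(1,s_1)^T$. For $\ze>0$ the matrix $\Psi_1$ preserves the form $|\psi_1|^2-|\psi_2|^2$, by \eqref{real}. This form is nonnegative on $\psi^-$, by continuity. Hence $|s_1|\le1$.

The inverse of the monodromy matrix around $\ze=0$ is
\[
S_1\cdots S_{4n+2}=\mat10\varsigma1\mat1\varsigma01,\qquad\varsigma=s_1+s_{2n+1}=2i\Im s_1 .
\]
The exponents at $0$ are $\pm\frac12$, so the trace $2+\varsigma^2$ equals $-2$. Thus $\Im s_1=\pm1$. Together with $|s_1|\le1$, this gives $s_1=s_{2n+1}=\pm i$.

Now let $\tilde q$ be a second such solution, and fix a real $x$ that is a pole of neither. If the two signs differ, we replace $\tilde A$ and $\tilde\Psi_j$ by their conjugates under $\sigma_3$. The two systems then have the same Stokes matrices. So $E=\Psi_j\tilde\Psi_j^{-1}$ does not depend on $j$, is analytic in $\mathbb C\setminus\{0\}$, and tends to $I$ at infinity.

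The common monodromy matrix is a nontrivial Jordan block. Its only eigenvector corresponds, in both systems, to the Frobenius solution that is $O(|\ze|^{1/2})$ at $0$. All solutions are $O(|\ze|^{-1/2})$ there, and the determinants equal $1$. Hence $E$ is bounded at $0$, and $E\equiv I$.

The two coefficient matrices therefore agree. Conjugation by $\sigma_3$ reverses the residue $\frac12\sigma_1$, so no conjugation took place, and $A=\tilde A$. The coefficient of $\ze^{2n-1}$ in $w_1$ is a nonzero multiple of $q$. Thus $q(x)=\tilde q(x)$.\qed

\section{Uniqueness for the Painlev\'e I hierarchy}\label{sec:I}

Here the $\xi$-equation gives decay only of the type $e^{-L\sqrt\ze}$, which is too weak for the Phragm\'en-Lindel\"of argument in a half-plane. Instead we first prove an a priori bound, using the doubling method of \cite{PQS}. We use the classical Weyl theory of Schr\"odinger operators freely \cite[Chapter 9]{CL}.

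\subsection{An a priori bound}

\begin{lemma}\label{lem:liou}
Let $u$ be a real solution of $\cL_n[u]=0$ on $\R$ such that $u,u',\dots,u^{(2n-3)}$ are bounded. Then $u\equiv0$.
\end{lemma}

\begin{proof}
Let $w=2\sum_{j=0}^{n-1}4^{-j}\cL_j[u]\ze^{n-1-j}$. The Lenard recursion gives $w'''=4(\ze-u)w'-2u'w$. So $w$ is a linear combination of products of solutions of $\psi''=(\ze-u)\psi$, and the real polynomial
\[
Q(\ze)=(\ze-u)w^2-\tfrac12ww''+\tfrac14(w')^2
\]
is independent of $\xi$. Since $\cL_n[u]=0$, we have $w=\ze^{n-1}G[u]+O(\ze^{-2})$, with $z=\ze$ in $G[u]$. Then \eqref{GD} gives $Q=\ze^{2n-1}+O(\ze^{n-2})$.

For non-real $\ze$, let $\psi_\pm$ be the solutions that decay at $\pm\infty$. The diagonal Green function $\mathcal G(\xi,\ze)$ is $\psi_+\psi_-$ divided by the Wronskian. It is bounded in $\xi$, and it is analytic and nonzero for $\ze\notin\R$. The square $\psi_\pm^2$ is unbounded at $\mp\infty$. As $w$ is bounded, it is a multiple of $\mathcal G$, and so $4Q=(w/\mathcal G)^2$. In particular, every non-real zero of $Q$ is multiple.

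The polynomial $T=\ze^{2n}\partial_\ze(\ze^{1-2n}Q)$ has degree at most $n-2$. Let $\rho$ be the number of real zeros of $Q$, with multiplicity; it is odd. Apply Rolle's theorem on each half-line, and note that $T$ vanishes at $0$ at least to the same order as $Q$. We see that $T$ has at least $\max(\rho-2,0)\ge\frac{\rho-1}2$ real zeros. It also has at least $\frac{2n-1-\rho}2$ non-real zeros. This makes at least $n-1$ zeros in all, so $T\equiv0$ and $Q=\ze^{2n-1}$.

Finally, $\mathcal G(\xi,\cdot)$ is a Herglotz function up to sign, so $\mathcal G(\xi,iy)=O(1/y)$ as $y\downarrow0$. Thus $w(\xi,iy)=O(y^{n-3/2})$. The coefficient of $\ze^{n-2}$ in $w$, which is $u/2$, must therefore vanish.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $u$ be a real solution of \eqref{PI} with finitely many real poles. Then, as $\xi\to\pm\infty$,
\[
m(\xi):=\sum_{i=0}^{2n-3}|u^{(i)}(\xi)|^{1/(i+2)}=O(|\xi|^{1/2}).
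\]
\end{lemma}

\begin{proof}
Suppose that $\nu=m/|\xi|^{1/2}$ is unbounded at infinity. Given $l\in\mathbb N$, start at a point $\xi$ with $|\xi|\geq2$, at distance more than $2$ from all real poles, where $\nu\ge2l$. If $\nu$ exceeds twice its current value somewhere within distance $l/\nu$, move to such a point and repeat. The steps add up to at most $1$, so by continuity the process stops, at some point $\xi_l$.

Put $m_l=m(\xi_l)$. Then $m_l\ge2l|\xi_l|^{1/2}$, and $m\le4m_l$ on $|\xi-\xi_l|\le l/m_l$. The functions $u_l(y)=m_l^{-2}u(\xi_l+y/m_l)$ and their first $2n-3$ derivatives are uniformly bounded on $|y|\le l$. The polynomial $\cL_j$ has weight $2j$ when $u^{(i)}$ has weight $i+2$. So \eqref{PI} becomes $\cL_n[u_l]=o(1)$, which also bounds $u_l^{(2n-2)}$. A subsequence converges to a solution as in Lemma \ref{lem:liou} with $m(0)=1$. This is a contradiction.
\end{proof}

\subsection{Lax system and Weyl solutions}

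We recall the following standard facts \cite{Mo,C}. For a solution $u$ of \eqref{PI}, the system
\begin{equation}\label{LaxI}
\psi''=(\ze-u)\psi,\qquad\psi_\ze=w\psi'-\tfrac12w'\psi
\end{equation}
is compatible, where $w$ is now the polynomial part of $\ze^{-1/2}\theta_\ze\,G[u]$. Let $\cS_j=\{|(2n+1)\arg\ze-2\pi j|<\pi\}$. For $|j|\le n$ there is a unique solution $\phi_j$ of \eqref{LaxI}, entire in $\ze$, such that
\begin{equation}\label{phi}
\binom{\phi_j}{\phi_j'}=\ze^{-\sigma_3/4}\Big[\binom1{(-1)^{j+1}}+O(\ze^{-1/2})\Big]e^{(-1)^{j+1}\theta}
\end{equation}
in the sector formed by $\cS_{j-1},\cS_j,\cS_{j+1}$ and their common rays. It is recessive in $\cS_j$. Linear relations among the $\phi_j$ persist under continuation in $\xi$. If $u$ is real, then $\phi_{-j}(\ze)=\overline{\phi_j(\bar\ze)}$.

\begin{lemma}\label{lem:weylI}
Let $u$ be as in Lemma \ref{lem:bound}. For all large $\pm\xi$, the system \eqref{LaxI} has a solution $\psi_\pm$ with $\pm\Im(\psi_\pm'/\psi_\pm)<0$ for all $\Im\ze>0$.
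\end{lemma}

\begin{proof}
We treat $+\infty$; the other case is the same. Since $u=O(\xi)$, the Schr\"odinger equation is in the limit point case. For $\Im\ze>0$ it has a solution $\psi\in L^2(\xi_0,\infty)$, unique up to a factor. Normalized by $\psi(\xi_0)=1$, it is an analytic $L^2$-valued function of $\ze$. It satisfies
\[
-\Im(\bar\psi\psi')(\xi)=\Im\ze\cdot I(\xi),\qquad I(\xi)=\int_\xi^\infty|\psi|^2 ,
\]
and in particular $\Im(\psi'/\psi)<0$.

Fix $\ze$. Testing the equation against $\bar\psi$ times a cutoff function gives
\[
\|\psi'\|_{L^2(\xi,\xi+1)}\le C\xi^{1/2}\|\psi\|_{L^2(\xi-1,\xi+2)}.
\]
Integrating the preceding identity over $(\xi,\xi+1)$, we then get
\[
I(\xi+2)\le C\xi^{1/2}\big(I(\xi-1)-I(\xi+2)\big).
\]
Hence $I(\xi)=O(e^{-c\sqrt\xi})$.

By Lemma \ref{lem:bound}, $w$ and $w'$ grow at most polynomially in $\xi$. So $\psi_\ze-w\psi'+\frac12w'\psi$ belongs to $L^2$. By compatibility it solves the Schr\"odinger equation, and it is therefore of the form $c(\ze)\psi$. Multiplying $\psi$ by $\exp(-\int c\,d\ze)$ gives $\psi_+$.
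\end{proof}

\subsection{Proof of Theorem \ref{thm:I}}

Let $u$ be a real solution with finitely many real poles, and let $0\le j\le n$. Along a ray in $\cS_j\cap\{\Im\ze>0\}$, every solution that is not proportional to $\phi_j$ satisfies $\psi'/\psi\sim(-1)^j\ze^{1/2}$. On such a ray $\Im\ze^{1/2}>0$. By Lemma \ref{lem:weylI}, $\psi_+$ is therefore proportional to $\phi_j$ for all even $j$, and $\psi_-$ is proportional to $\phi_j$ for all odd $j$.

Comparing $\phi_j$ and $\phi_{j+2}$ in $\cS_{j+1}$, and using complex conjugation, we find
\[
\phi_0=\phi_{\pm2}=\dots=\phi_{\pm(n-1)},\qquad\phi_{\pm1}=\phi_{\pm3}=\dots=\phi_{\pm n}.
\]
Thus \eqref{phi} holds for $\phi_0$ when $|\arg\ze|<\pi$, and for $\phi_{\pm1}$ when $-\frac\pi{2n+1}<\pm\arg\ze<\pi+\frac{2\pi}{2n+1}$.

Write $\phi_{-1}$ as a combination of $\phi_0$ and $\phi_1$. In $\cS_0$ we have $\phi_{-1}\sim\phi_1$. In $\cS_n$, which $\phi_{-1}$ reaches across the negative axis, we have $\phi_{-1}\sim i\ze^{-1/4}e^{-\theta}\sim i\phi_0$. Hence
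\[
\phi_{-1}=\phi_1+i\phi_0 .
\]

A second solution $\tilde u$ with finitely many real poles leads to the same relation. So for fixed $\xi$ there is an entire matrix $E(\ze)$ that maps $(\tilde\phi_j,\tilde\phi_j')^T$ to $(\phi_j,\phi_j')^T$ for each of $j=0,\pm1$. In every direction of the $\ze$-plane, two of these three solutions have known and independent asymptotics. Therefore
\[
E=\ze^{-\sigma_3/4}\big(I+O(\ze^{-1/2})\big)\ze^{\sigma_3/4}
\]
uniformly as $\ze\to\infty$. By Liouville's theorem the first row of $E$ is $(1,0)$. Hence $\phi_0=\tilde\phi_0$ for all $\xi$, and \eqref{LaxI} gives $u=\tilde u$.\qed

\end{document}
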